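\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Missing volumes (Theorem~\ref{thm: missing})}
\newtheorem*{introB}{Rational coefficients (Theorem~\ref{thm: rational})}
\newtheorem*{introC}{Higher dimensions (Theorem~\ref{thm: higher})}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kl}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}

\title{Sets of log canonical volumes need not be closed}
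\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volumes of log canonical pairs with coefficients in a closed DCC set containing $1$ are known to form a closed set. We show that the hypothesis on the coefficient $1$ cannot be removed. For surfaces with a single coefficient $b\in(0,1)$, closedness fails for all $b$ outside a countable closed set, and hence for almost all rational $b$.

We also construct finite coefficient sets for which the volumes of normal stable pairs of any given dimension at least two do not form a closed set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the oldest questions about surfaces of general type is which values their invariants can take. For smooth minimal surfaces the volume $K_X^2$ runs through the positive integers. The minimal model program and moduli theory require us to admit log canonical singularities and a boundary, and then even the topology of the set of volumes is hard to describe.

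For $\kc\subset(0,1]$ let $\Vol(\kc)$ be the set of numbers $(K_X+\Delta)^2$, where $(X,\Delta)$ is a projective log canonical surface, $K_X+\Delta$ is ample and the coefficients of $\Delta$ lie in $\kc$. Alexeev proved that $\Vol(\kc)$ satisfies the descending chain condition (DCC) whenever $\kc$ does \cite{Ale94}. Increasing sequences of volumes do converge, and the \emph{closedness problem} asks whether their limits are volumes again: if $\kc$ is a closed DCC set, is $\Vol(\kc)$ closed?

The answer is yes if $1\in\kc$, by work of Alexeev--Liu \cite{AL19} and Filipazzi \cite{Fil20}. The hypothesis enters because the limit of increasingly singular surfaces may acquire boundary curves with coefficient one. This leaves open whether some other pair, without such curves, has the same volume. We show that in general there is none, even if $\kc$ has only one element.

Call a real number $b$ \emph{generic over} a set $\kc_0\subset\IR$ if $1,b,b^2$ are linearly independent over the field $\IQ(\kc_0)$.

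\begin{introA}
Let $\kc_0\subset(0,1)$ be a DCC set, possibly empty, that is bounded away from $1$. Let $b\in(0,1)$ be generic over $\kc_0$ and let $k$ be an integer with $kb>1$. Then for every sufficiently large integer $e$ the number
\[ (e+4)(kb-1)^2+4b(kb-1) \]
is an accumulation point of $\Vol(\kc_0\cup\{b\})$ which does not belong to this set.
\end{introA}

For example, one can take $\kc_0=\emptyset$, $b=2^{-1/3}$ and $k=2$. The phenomenon persists for rational coefficients.

\begin{introB}
Let $\kc_0\subset(0,1)$ be finite, possibly empty. The set of $b\in(0,1)$ for which $\Vol(\kc_0\cup\{b\})$ is closed has countable closure. In particular, closedness fails for a set of rational numbers $b$ of density one, when these are ordered by their denominators.
\end{introB}

Let $\Vol_d(\kc)$ be the analogous set for normal pairs of dimension $d$ with ample log canonical divisor.

\begin{introC}
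Let $d\geq2$ and let $\kc\subset(0,1)$ be a finite set of at least $3d-5$ numbers that are algebraically independent over $\IQ$. Then $\Vol_d(\kc)$ is not closed.
\end{introC}

The difficulty is to exclude a given number from $\Vol(\kc)$, since the surfaces of a given volume are not classified. For generic $b$, however, the single number $(K_X+bB)^2$ determines $K_X^2$, $K_XB$ and $B^2$. The question thus becomes one of geography, and we answer it by an inequality between these invariants (Theorem~\ref{thm: inequality}) which pairs with a coefficient one can violate. To pass to rational coefficients we show that the three invariants are still determined when $b$ is lowered slightly.

The results relate to earlier work as follows.
\begin{description}
\item[Sets containing $1$] For any DCC set $\kc$, the accumulation points of $\Vol(\kc)$ lie in $\Vol(\overline{\kc}\cup\{1\})$ \cite[Thm.~1.1, Cor.~1.3]{AL19}. For pairs with big log canonical divisor and closed DCC sets containing $1$, closedness holds in every dimension \cite{Fil20}.
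\item[Finite sets] The volumes of $\varepsilon$-log canonical pairs with coefficients in a finite set are discrete \cite{Fil20}. The last sentence of \cite[Cor.~1.5]{AL19}, in the arXiv version, states that for finite $\kc$ every accumulation point of $\Vol(\kc)$ is the volume of a non-klt pair with coefficients in $\kc$. The main theorem of that paper gives this only with coefficients in $\kc\cup\{1\}$, and our results show that the sentence needs this correction.
\item[Empty boundary] The smallest accumulation point of $\Vol(\emptyset)$ is $1/825$, and it is a volume \cite{LL23}. There are accumulation points of infinite order \cite{Sha25}. Our method needs a coefficient that can vary, and it does not decide whether $\Vol(\emptyset)$ is closed.
\end{description}

The last section contains the examples in higher dimensions. We also show there that the missing volumes are attained by irreducible non-normal stable surface pairs.

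\subsection{Notations and conventions}
The ground field is $\mathbb C$.
\begin{itemize}
\item A pair $(X,\Delta)$ consists of a normal irreducible projective variety $X$ and an effective $\IR$-divisor $\Delta$, possibly zero, such that $K_X+\Delta$ is $\IR$-Cartier. Non-normal surfaces occur only in Section~\ref{sect: nonnormal}.
\item For log canonical (lc), klt and plt singularities we follow \cite{KM98}.
\item Numerical equivalence is denoted by $\equiv$. Canonical divisors on birational models are chosen compatibly.
\end{itemize}

\section{Preliminaries}

We collect the facts on surfaces and the boundedness theorems that are used later.

\subsection{Stable pairs and their polynomials}
A pair $(X,\Delta)$ is \emph{stable} if it is lc and $K_X+\Delta$ is ample.

Let $(X,\Delta)$ be an lc surface. Then $X$ has quotient singularities along the support of $\Delta$ \cite[Sect.~4.1]{KM98}. Hence $K_X$ and all components of $\Delta$ are $\IQ$-Cartier, and the pair stays lc if coefficients are lowered. The minimal model program and abundance hold with real coefficients \cite[Thm.~3.3, Thm.~8.1]{Fuj12}. In particular, $K_X+\Delta$ is semi-ample if it is nef. If it is big and $\Delta$ has coefficients in $\kc$, then passing to the log canonical model shows that $\vol(K_X+\Delta)\in\Vol(\kc)$.

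\begin{defin}
A \emph{stable pair of type $(\kc_0,b)$} is a stable surface pair $(X,\Gamma+bB)$, where $\Gamma$ has coefficients in $\kc_0$ and $B$ is a reduced divisor that has no component in common with $\Gamma$. Its \emph{polynomial} is
\[ q_X(x)=(K_X+\Gamma+xB)^2 .\]
\end{defin}

Every element of $\Vol(\kc_0\cup\{b\})$ is of the form $q_X(b)$. Intersection numbers of integral divisors are rational, so $q_X$ has coefficients in $\IQ(\kc_0)$. Its degree is at most two. Therefore $q_X(b)$ determines $q_X$ if $b$ is generic over $\kc_0$.

\subsection{Zariski decomposition}\label{sect: zariski}
We write $D=D^++D^-$ for the Zariski decomposition of a pseudo-effective $\IR$-divisor on a smooth projective surface. On a normal surface we first pull back to a resolution. The positive part $D^+$ is the largest nef $\IR$-divisor which is $\leq D$. The negative part $D^-$ is effective, and its components are orthogonal to $D^+$ and have negative definite intersection matrix. We have
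\[ \vol(D)=(D^+)^2=D^2-(D^-)^2\geq D^2 .\]
If $A$ is nef and big, a divisor $D$ with $DA>0$ is big when $D^2>0$, and pseudo-effective when $D^2\geq0$. The volume is a continuous function of the numerical class.

\subsection{Boundedness}

\begin{thm}\label{thm: known}
Let $\kc\subset(0,1]$ be a DCC set, and consider lc surfaces $(X,\Delta)$ with coefficients in $\kc$.
\begin{enumerate}
\item There is $\beta=\beta(\kc)\in(0,1)$ such that $K_X+\beta\Delta$ is pseudo-effective whenever $K_X+\Delta$ is big \textup{(\cite[Lem.~7.3]{HMX14}, see also \cite{AM04})}.
\item Assume that $\kc$ is a finite set of rational numbers. There is $\mu_0=\mu_0(\kc)>0$ such that, if $K_X+\Delta\sim_\IQ f^*L$ for a morphism $f$ with connected fibres onto a smooth curve and $\deg L>0$, then $\deg L\geq\mu_0$. This is a special case of the DCC for Iitaka volumes \cite{CHL25}.
\item For every $M>0$ the pairs with $0<\vol(K_X+\Delta)\leq M$ are log birationally bounded \textup{(\cite[Thm.~1.3]{HMX14} with \cite[Thm.~3.1]{HMX13})}.
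\end{enumerate}
\end{thm}

\begin{rem}\label{rem: family}
We use (3) in the following standard form, obtained from a bounding family by stratification, resolution and \'etale base change as in \cite[Sect.~5]{HMX13}. Let $(X_n,\Delta_n)$ be a sequence of pairs as in (3). After passing to a subsequence there are
\begin{itemize}
\item a smooth projective family of surfaces $\mathcal Z\to T$ over a smooth irreducible base,
\item a reduced divisor $\mathcal D$ on $\mathcal Z$ with simple normal crossings over $T$, all of whose strata have irreducible fibres,
\item fibres $(Z_n,D_n)$ of $(\mathcal Z,\mathcal D)$ and birational maps $Z_n\dashrightarrow X_n$,
\end{itemize}
such that $D_n$ contains the strict transform of $\Delta_n$ and every curve on $Z_n$ that is exceptional over $X_n$.
\end{rem}

\begin{thm}[{\cite[Thm.~1.8]{HMX13}}]\label{thm: invariance}
Let $(\mathcal Z,\mathcal D)\to T$ be as in Remark~\ref{rem: family} and let $0\leq\Phi\leq\mathcal D$. Then $\vol(K_{Z_t}+\Phi_t)$ does not depend on $t\in T$.
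\end{thm}

The case of real coefficients follows from the rational case by continuity.

\section{An inequality for coefficients less than one}

\begin{thm}\label{thm: inequality}
Let $\kc\subset(0,c]$ be a DCC set, where $c<1$, and let $t\in\kc$. There is a constant $N=N(\kc,t)$ with the following property. Let $(X,\Theta)$ be an lc surface with coefficients in $\kc$, let $B$ be a reduced divisor with $tB\leq\Theta$, and put $P=K_X+\Theta$. If $P^2=0$, $PB>0$ and $P+sB$ is ample for some $s>0$, then
\[ B^2\leq N(PB+1). \]
If $\kc$ is a finite set of rational numbers, then $N$ can be chosen such that $B^2\leq N\cdot PB$.
\end{thm}

\begin{proof}
Put $m=PB$ and $A=P+sB$. Since $P^2=0$ and $PA=sm>0$, the divisor $P$ is pseudo-effective, and $(P^+)^2=-(P^-)^2$. So $P$ is big if $P^-\neq0$, and nef otherwise.

\smallskip\noindent\textbf{Case 1: $P$ is big.}
With $\beta$ as in Theorem~\ref{thm: known}(1) we get
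\[ 0\leq (K_X+\beta\Theta)A=PA-(1-\beta)\Theta A\leq sm-(1-\beta)t(m+sB^2), \]
and hence
\begin{equation}\label{eq: big}
B^2\leq\frac{m}{(1-\beta)t}.
\end{equation}

\smallskip\noindent\textbf{Case 2: $P$ is nef.}
By abundance, $P$ defines a morphism $f\colon X\to C$ with connected fibres onto a smooth curve. If $F$ is a general fibre then $P\equiv\mu F$ with $\mu>0$. The integer $\delta=BF$ is positive because $m=\mu\delta$. Thus $K_XF=-\Theta F<0$, so $F\cong\IP^1$ and $t\delta\leq\Theta F=2$.

Let $\pi\colon Y\to X$ be the minimal resolution and write $K_Y+\Theta_Y=\pi^*P$. As $\pi^*K_X-K_Y$ is effective, we have $\Theta_Y\geq t\pi^*B$. Let $g\colon Y\to S$ be a birational morphism over $C$ onto a $\IP^1$-bundle, and put $\Theta_S=g_*\Theta_Y$ and $B_S=g_*\pi^*B$. Then
\[ K_S+\Theta_S\equiv\mu F,\qquad 0\leq tB_S\leq\Theta_S,\qquad B_SF=\delta,\qquad B_S^2\geq B^2 .\]
Both $\pi$ and $g$ contract only curves in fibres. Hence the horizontal components of $\Theta_S$ have coefficient at most $c$.

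Let $\xi$ be the numerical class on $S$ with $\xi F=1$ and $\xi^2=0$. For any two classes,
\begin{equation}\label{eq: form}
DD'=(DF)(D'\xi)+(D'F)(D\xi).
\end{equation}
From $K_S^2=8(1-g(C))$ we get $K_S\xi=2g(C)-2\geq-2$, and so $\Theta_S\xi\leq\mu+2$.

Suppose that $E$ is an irreducible curve with $E\xi<0$. It is horizontal. By \eqref{eq: form} it satisfies $E^2<0$, and there is no second such curve. If $\theta\leq c$ is its coefficient in $\Theta_S$, then adjunction gives
\[ \mu\,EF=(K_S+\Theta_S)E\geq(K_S+E)E-(1-\theta)E^2\geq-2-2(1-c)(EF)(E\xi). \]
Since $EF\geq1$, it follows that $-E\xi\leq(\mu+2)/(2(1-c))$. The effective divisor $\Theta_S-tB_S$ contains $E$ with coefficient at most $c$. Whether or not $E$ exists, we conclude that
\[ tB_S\xi=\Theta_S\xi-(\Theta_S-tB_S)\xi\leq(\mu+2)\Bigl(1+\frac{c}{2(1-c)}\Bigr)\leq\frac{\mu+2}{1-c}. \]
Using \eqref{eq: form} once more,
\begin{equation}\label{eq: nef}
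B^2\leq B_S^2=2\delta\,(B_S\xi)\leq\frac{2m+4\delta}{t(1-c)} .
\end{equation}

The first assertion follows from \eqref{eq: big}, \eqref{eq: nef} and $\delta\leq2/t$. For the second we use instead $\delta=m/\mu\leq m/\mu_0$, with $\mu_0$ as in Theorem~\ref{thm: known}(2).
\end{proof}

\section{Missing volumes}

For integers $k\geq2$ and $e\geq1$ we put
\[ Q_{k,e}(x)=(e+4)(kx-1)^2+4x(kx-1). \]

\begin{thm}\label{thm: missing}
Let $\kc_0\subset(0,1)$ be a DCC set that is bounded away from $1$, let $b\in(0,1)$ be generic over $\kc_0$, and let $k$ be an integer with $kb>1$. For all sufficiently large $e$ the number $Q_{k,e}(b)$ is an accumulation point of $\Vol(\{b\})$ and does not lie in $\Vol(\kc_0\cup\{b\})$.
\end{thm}

Together with \cite[Cor.~1.3]{AL19} this gives a criterion.

\begin{cor}
Let $\kc\subset(0,1]$ be a finite set in which some element is generic over the others. Then $\Vol(\kc)$ is closed if and only if $1\in\kc$.
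\end{cor}

\subsection{The limit pair}\label{sect: limit}
Let $Z=\IF_e$ be the Hirzebruch surface with negative section $\sigma$ and fibre $F$, and let $H\sim\sigma+eF$ be a section disjoint from $\sigma$. Let $z$ and $w$ be equations for $\sigma$ and $H$. Put $y=2k+2$. On the base $\IP^1$ take $g_0=u_0^y-u_1^y$ and a form $g_1$ of degree $y+ke$ with simple zeros, none of which is a zero of $g_0$. The curve
\[ B=\{g_0w^k=g_1z^k\}\in|kH+yF| \]
is smooth and meets $\sigma$ transversally in the $y$ zeros of $g_0$.

Since $K_Z+\sigma\sim-H-2F$, we have
\[ K_Z+\sigma+xB\equiv(kx-1)H+(yx-2)F. \]
This class is ample for $x>1/k$. Using $yx-2=2(kx-1)+2x$ we find that its square is $Q_{k,e}(x)$. So for $1/k<b<1$ the pair $(Z,\sigma+bB)$ is stable and plt of volume $Q_{k,e}(b)$.

\subsection{Approximation and obstruction}
The next lemma is a case of \cite[Thm.~1.1]{AL19}. We carry out the construction of \cite[Sect.~3.2]{AL19} in our situation.

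\begin{lem}\label{lem: approximation}
For every $b\in(1/k,1)$ the number $v=Q_{k,e}(b)$ is an accumulation point of $\Vol(\{b\})$.
\end{lem}

\begin{proof}
Put $A=K_Z+\sigma+bB$. Blow up each point of $B\cap\sigma$ repeatedly, $n$ times in all, always on the strict transform of $\sigma$. Then contract the $y$ resulting chains of $n-1$ curves of self-intersection $-2$. We obtain $\rho\colon Z'\to Z$ with disjoint exceptional curves $E_1,\dots,E_y$. Denoting strict transforms by a prime, we have
\[ \rho^*A=K_{Z'}+\sigma'+bB'+b\sum E_j,\qquad E_j^2=-\frac1n,\qquad (\sigma')^2=-r, \]
where $r=e+yn$. The smooth rational curve $\sigma'$ lies in the smooth locus of $Z'$ and is disjoint from $B'$. Contracting it gives a projective klt pair $(X_n,bB_n)$, whose log canonical divisor pulls back to
\[ A_n=K_{Z'}+\Bigl(1-\frac2r\Bigr)\sigma'+bB'=\rho^*A-b\sum E_j-\frac2r\sigma' .\]
As $(K_{Z'}+\sigma'+bB')\sigma'=-2$, we get
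\[ A_n^2=v-\frac{yb^2}{n}+\frac4r,\qquad A_n\,\rho^*A=v-\frac{2(yb-2)}{r}<v. \]
Both numbers tend to $v$. So $A_n$ is big for large $n$, and $\vol(A_n)\in\Vol(\{b\})$. By the Hodge index theorem,
\[ v\cdot\vol(A_n)\leq(A_n^+\,\rho^*A)^2\leq(A_n\,\rho^*A)^2<v^2 .\]
Hence $A_n^2\leq\vol(A_n)<v$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem: obstruction}
Let $\kc_0\subset(0,1)$ be a DCC set that is bounded away from $1$, and let $k\geq2$. There is $e_0=e_0(\kc_0,k)$ such that for all $e\geq e_0$ and all $b\in(1/k,1)$, no stable pair of type $(\kc_0,b)$ has polynomial $Q_{k,e}$.
\end{lem}

\begin{proof}
Suppose that $(X,\Gamma+bB)$ is such a pair. Put $t=1/k$, $\Theta=\Gamma+tB$ and $P=K_X+\Theta$. Then $(X,\Theta)$ is lc with coefficients in $\kc_0\cup\{t\}$, and $P+(b-t)B$ is ample. Expanding $Q_{k,e}(x)=(P+(x-t)B)^2$ at $x=t$ gives
\begin{equation}\label{eq: invariants}
P^2=0,\qquad PB=2,\qquad B^2=k^2(e+4)+4k .
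\end{equation}
By Theorem~\ref{thm: inequality} we have $k^2(e+4)+4k\leq3N(\kc_0\cup\{t\},t)$. This bounds $e$ independently of $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: missing}}
The first assertion is Lemma~\ref{lem: approximation}. Since $b$ is generic over $\kc_0$, a stable pair of type $(\kc_0,b)$ with volume $Q_{k,e}(b)$ has polynomial $Q_{k,e}$. For $e\geq e_0$ there is no such pair by Lemma~\ref{lem: obstruction}. \qed

\section{Rational coefficients}

\begin{thm}\label{thm: rational}
Let $\kc_0\subset(0,1)$ be finite, and let $\Sigma$ be the set of $b\in(0,1)$ for which $\Vol(\kc_0\cup\{b\})$ is closed. Then $\overline\Sigma$ is countable. In particular, among the rational numbers in $(0,1)$ with denominator at most $h$, the proportion that lie in $\Sigma$ tends to zero as $h\to\infty$.
\end{thm}

\begin{rem}
The proof uses a limit argument and is not effective. It shows that almost all rational numbers lie outside $\Sigma$, but it does not name one.
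\end{rem}

The main point is the following substitute for genericity.

\begin{prop}\label{prop: nearby}
Let $\kc_0\subset(0,1)$ be finite and let $b\in(0,1)$ be generic over $\kc_0$. Let $Q$ be a polynomial of degree at most two over $\IQ(\kc_0)$ with $Q(b)>0$. Then there is $\varepsilon>0$ such that for all $b'\in(b-\varepsilon,b)$, every stable pair of type $(\kc_0,b')$ with volume $Q(b')$ has polynomial $Q$.
\end{prop}

We compare a sequence of pairs with a single limit model, as in \cite{Ale94}, \cite[Sect.~5]{HMX13} and \cite{Fil20}. In addition we keep track of how this model depends on the varying coefficient.

\subsection{The limit model}
Suppose that the proposition fails. Then there are a sequence $b_n$ increasing to $b$ and stable pairs $(X_n,\Delta_n)$ of type $(\kc_0,b_n)$, with $\Delta_n=\Gamma_n+b_nB_n$, such that
\[ q_{X_n}(b_n)=Q(b_n)\quad\text{and}\quad q_{X_n}\neq Q. \]
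All coefficients lie in one DCC set and the volumes are bounded. We may therefore choose $(\mathcal Z,\mathcal D)\to T$ and $(Z_n,D_n)$ as in Remark~\ref{rem: family}.

Let $\kl$ be the set of prime divisors over a fibre $(Z_t,D_t)$ with log discrepancy zero. It consists of the components of $D_t$ and of the monomial valuations at the nodes of $D_t$ with coprime positive weights. The strata of $\mathcal D$ have irreducible fibres, so this countable set is identified for all $t$. We write $\nu\preceq\nu'$ if $\nu=\nu'$, or if both belong to the same node and each weight of $\nu$ is at most the corresponding weight of $\nu'$. In this case $\nu(s)\leq\nu'(s)$ for every section $s$ of a line bundle on $Z_t$.

To a prime divisor $\nu$ over $X_n$ we attach a function of $x\in[0,1]$:
\[
\ell_n(\nu,x)=\begin{cases}
1&\text{if $\nu$ is exceptional over $X_n$,}\\
\text{the coefficient of $\nu$ in $\Gamma_n+xB_n$}&\text{otherwise.}
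\end{cases}
\]

\begin{lem}\label{lem: sections}
For every $m\geq1$ the space $H^0(X_n,\lfloor m(K_{X_n}+\Delta_n)\rfloor)$ equals
\[ \bigl\{s\in H^0(Z_n,m(K_{Z_n}+D_n))\bigm|\nu(s)\geq m(1-\ell_n(\nu,b_n))\text{ for all }\nu\in\kl\bigr\}. \]
\end{lem}

\begin{proof}
We view both as spaces of rational $m$-canonical forms. As $(X_n,\Delta_n)$ is lc, a form $\omega$ lies in the first space if and only if
\begin{equation}\label{eq: poles}
\ord_\nu\omega\geq-m\,\ell_n(\nu,b_n)
\end{equation}
for all prime divisors $\nu$ over $X_n$. The function $\ell_n$ is at most one, and it vanishes for the curves on $Z_n$ that are not contained in $D_n$. So such a form is a section of $m(K_{Z_n}+D_n)$.

If $s$ is any section of this bundle and $\omega$ is the corresponding form, then $\ord_\nu\omega=\nu(s)+m(a(\nu)-1)$. Here $a(\nu)$ is the log discrepancy for $(Z_n,D_n)$, a non-negative integer. Thus \eqref{eq: poles} is automatic if $\nu\notin\kl$, and it is the stated condition if $\nu\in\kl$.
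\end{proof}

Only finitely many functions occur as $\ell_n(\nu,\cdot)$. By a diagonal argument we may assume that for each $\nu\in\kl$ the function $\ell_n(\nu,\cdot)$ is independent of $n$ for large $n$. We call it $\ell(\nu,\cdot)$.

By Dickson's lemma every subset of $\mathbb N^2$ has finitely many minimal elements. We apply this for each node and each of the finitely many functions. It yields a finite set $\kl_0\subset\kl$ such that
\begin{equation}\label{eq: dickson}
\text{for each $\nu\in\kl$ there is $\nu_0\in\kl_0$ with $\nu_0\preceq\nu$ and $\ell(\nu_0,\cdot)=\ell(\nu,\cdot)$.}
\end{equation}
Now blow up nodes in the family, replacing $\mathcal D$ by its reduced total transform, until all elements of $\kl_0$ are components of $\mathcal D$. These blow-ups are crepant. They do not change the set $\kl$, the sections $s$ in Lemma~\ref{lem: sections}, or the values $\nu(s)$. We keep the notation and the relation $\preceq$.

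For $x,\eta\in[0,1]$ put
\[ \Phi(x)=\sum_{\nu\subset\mathcal D}\ell(\nu,x)\,\nu,\qquad V_\eta(x)=\vol\bigl(K_{Z_t}+(1-\eta)\Phi(x)\bigr), \]
where the sum runs over the components of $\mathcal D$ and we suppress the restriction to a fibre. By Theorem~\ref{thm: invariance} the number $V_\eta(x)$ is independent of $t$. It is continuous in $(\eta,x)$. After discarding finitely many $n$ we have $\ell_n=\ell$ on all components of $D_n$.

\begin{lem}\label{lem: limit}
We have $V_0(x)=Q(x)$ for all $x$ in a neighbourhood of $b$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. We claim that for large $n$
\begin{equation}\label{eq: sandwich}
V_\eta(b_n)\leq Q(b_n)\leq V_0(b_n).
\end{equation}
The middle term is the volume of $K_{X_n}+\Delta_n$. The second inequality follows from Lemma~\ref{lem: sections} by keeping only the conditions for the components of $D_n$.

For the first, take $n$ so large that $\ell_n=\ell$ on $\{\nu\in\kl\mid\nu(D_n)<1/\eta\}$. This set is finite and independent of $n$. Let $s$ be a section of $\lfloor m(K_{Z_n}+(1-\eta)\Phi(b_n))\rfloor$, regarded as a section of $m(K_{Z_n}+D_n)$, and let $\nu\in\kl$. Since $s$ vanishes to order at least $m\eta$ along each component of $D_n$, we have $\nu(s)\geq m$ if $\nu(D_n)\geq1/\eta$. Otherwise we choose $\nu_0$ as in \eqref{eq: dickson}. It is a component of $D_n$, and so
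\[ \nu(s)\geq\nu_0(s)\geq m(1-\ell(\nu_0,b_n))=m(1-\ell_n(\nu,b_n)). \]
Thus $s$ satisfies all conditions of Lemma~\ref{lem: sections}, which proves \eqref{eq: sandwich}. Letting first $n\to\infty$ and then $\eta\to0$, we obtain $V_0(b)=Q(b)>0$.

Now fix a fibre $Z_t$. Since $K_{Z_t}+\Phi(b)$ is big, there is an effective $\IR$-divisor $R$ such that $K_{Z_t}+\Phi(x)-R$ is ample for all $x$ near $b$. For these $x$ the negative part of $K_{Z_t}+\Phi(x)$ is at most $R$, so there are finitely many possibilities for its support. The positive part is the orthogonal projection of $K_{Z_t}+\Phi(x)$ away from the components of this support, and this projection is defined over $\IQ$. Hence there are finitely many polynomials $p_i$ over $\IQ(\kc_0)$, of degree at most two, such that for each $x$ near $b$ we have $V_0(x)=p_i(x)$ for some $i$.

By continuity, only those $p_i$ with $p_i(b)=V_0(b)=Q(b)$ occur in a smaller neighbourhood. They all equal $Q$, because $b$ is generic over $\kc_0$.
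\end{proof}

\subsection{Proof of Proposition~\ref{prop: nearby}}
Fix a large $n$, so that $V_0=Q$ near $b_n$. The divisor $A=K_{X_n}+\Delta_n$ and the positive part $M$ of $K_{Z_n}+\Phi(b_n)$ then satisfy $A^2=M^2>0$. We deduce that $Z_n\dashrightarrow X_n$ is a morphism; compare \cite[Sect.~2.2]{HMX18}.

Let $f\colon W\to X_n$ and $g\colon W\to Z_n$ be a common resolution. The divisor $g_*f^*A$ is nef, and it is at most $K_{Z_n}+\Phi(b_n)$ because $(X_n,\Delta_n)$ is lc. So $g_*f^*A\leq M$. By the negativity lemma,
\[ f^*A\leq g^*g_*f^*A\leq g^*M .\]
The effective divisor $E=g^*M-f^*A$ satisfies $E(g^*M+f^*A)=M^2-A^2=0$. Both summands are nef, so $E\,g^*M=E\,f^*A=0$ and $E^2=0$. The Hodge index theorem gives $E\equiv0$, hence $E=0$. Since $A$ is ample, $f$ contracts every curve contracted by $g$. We thus get a birational morphism $\varphi\colon Z_n\to X_n$.

By the definition of $\ell_n$ we have
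\[ \Phi(x)=\varphi_*^{-1}(\Gamma_n+xB_n)+\Exc(\varphi) \]
on $Z_n$. For $x$ slightly smaller than $b_n$ the pair $(X_n,\Gamma_n+xB_n)$ is stable, and $K_{Z_n}+\Phi(x)$ is the sum of $\varphi^*(K_{X_n}+\Gamma_n+xB_n)$ and an effective exceptional divisor. Therefore $q_{X_n}(x)=V_0(x)=Q(x)$ on an interval. This contradicts $q_{X_n}\neq Q$. \qed

\subsection{Proof of Theorem~\ref{thm: rational}}
Let $b\in(0,1)$ be generic over $\kc_0$. Choose $k$ with $kb>1$ and $e\geq e_0(\kc_0,k)$. Apply Proposition~\ref{prop: nearby} to $Q=Q_{k,e}$, taking $\varepsilon<b-1/k$, and let $I_b=(b-\varepsilon,b)$. For $b'\in I_b$ the number $Q_{k,e}(b')$ is an accumulation point of $\Vol(\kc_0\cup\{b'\})$ by Lemma~\ref{lem: approximation}. It does not lie in this set, by Proposition~\ref{prop: nearby} and Lemma~\ref{lem: obstruction}. So the open interval $I_b$ is disjoint from $\overline\Sigma$.

Consequently the intervals $I_b$ attached to the generic points of $\overline\Sigma$ are pairwise disjoint, and there are at most countably many such points. Only countably many real numbers are not generic over $\kc_0$. Hence $\overline\Sigma$ is countable.

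A countable compact set is covered by finitely many intervals of arbitrarily small total length. The last assertion therefore follows from the equidistribution of the Farey fractions. \qed

\section{Further examples}

\subsection{Non-normal surfaces with the missing volumes}\label{sect: nonnormal}
We return to the pair $(Z,\sigma+B)$ of Section~\ref{sect: limit}. The involution $(u_0:u_1)\mapsto(-u_0:u_1)$ of $\sigma$ permutes the points of $B\cap\sigma$ and fixes none of them. By Koll\'ar's gluing theorem \cite[Thm.~5.13]{Kol13} we can glue $\sigma$ to itself along this involution. The result is an irreducible projective surface $X$ with normalisation $Z$.

Along the image of $\sigma$ the surface $X$ has double normal crossings, except for two pinch points. So $K_X$ is Cartier. The image $B_X$ of $B$ avoids the pinch points. Wherever it meets the double curve it has one transversal branch on each sheet, so it is Cartier too. Thus for $1/k<b<1$ the pair $(X,bB_X)$ is semi-log-canonical, and $K_X+bB_X$ is ample with square $Q_{k,e}(b)$.

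For the values of $b$ and $e$ found in Theorem~\ref{thm: missing} and in the proof of Theorem~\ref{thm: rational}, there are therefore irreducible stable surface pairs with coefficient $b$ and volume $Q_{k,e}(b)$, but none of them is normal.

\subsection{Higher dimensions}

\begin{thm}\label{thm: higher}
Let $d\geq2$ and let $\kc\subset(0,1)$ be a finite set of at least $3d-5$ numbers that are algebraically independent over $\IQ$. Then $\Vol_d(\kc)$ is not closed.
\end{thm}

The examples are products with curves. To exclude other pairs of the same volume we recover fibrations from intersection numbers.

\begin{lem}\label{lem: fibration}
Let $X$ be a normal projective variety of dimension $r\geq3$ with an ample $\IQ$-divisor $A$. Let $G_1,G_2,G_3$ be effective $\IQ$-Cartier divisors, no two of which have a common component. Assume that $G_jA^{r-1}$ is positive and independent of $j$, and that $G_jG_lA^{r-2}=0$ for all $j,l$. Then there is a morphism with connected fibres from $X$ onto a smooth curve such that $G_1$ is numerically a positive multiple of a fibre.
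\end{lem}

\begin{proof}
The $G_j$ are numerically equivalent by the Hodge index theorem. They are pairwise disjoint, since a non-empty intersection would have codimension two and positive degree.

Let $\widetilde G_j$ be their pullbacks to a resolution $\widetilde X$, and let $D_j$ be a connected component of $\widetilde G_j$, taken with its multiplicities. For a curve $C\subset D_j$ and $l\neq j$ we have $D_jC=\widetilde G_jC=\widetilde G_lC=0$. So $D_j$ and $\widetilde G_j$ are nef. As $D_j$ is disjoint from $\widetilde G_l$, the Hodge index theorem shows that their classes are proportional.

By a theorem of Totaro \cite[Thm.~2.1]{Tot00}, three pairwise disjoint, connected, non-zero effective divisors with proportional classes on a smooth projective variety are positive rational multiples of fibres of a morphism with connected fibres onto a smooth curve. We apply this to multiples of the $D_j$. The curves contracted by $\widetilde X\to X$ have degree zero on $\widetilde G_1$, so the morphism descends to $X$.
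\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: higher}]
Pick distinct elements $b$ and $c_{ij}$ of $\kc$, for $1\leq i\leq d-2$ and $1\leq j\leq3$. Let $k$ be an integer with $k\min\kc>1$. We introduce variables $x=(x_c)_{c\in\kc}$, write $x^0=(c)_{c\in\kc}$, and put
\[ \lambda_i(x)=k(x_{c_{i1}}+x_{c_{i2}}+x_{c_{i3}})-2,\qquad R_r(x)=Q_{k,e}(x_b)\prod_{i=1}^{r-2}\lambda_i(x)\quad(2\leq r\leq d). \]
The number $\lambda_i(x^0)>0$ is the volume of $\IP^1$ with $3k$ marked points, $k$ for each of the coefficients $c_{ij}$. Taking products of these curves with the stable surface pairs given by Lemma~\ref{lem: approximation}, we see that $\frac{d!}{2}R_d(x^0)$ is an accumulation point of $\Vol_d(\kc)$. We show that it does not lie in $\Vol_d(\kc)$ if $e$ is large.

Let $(X,\sum cB_c)$ be a stable pair of dimension $r$, where the $B_c$ are reduced and have no common components. Since $1$ and the elements of $\kc$ are linearly independent over $\IQ$, the divisors $K_X$ and $B_c$ are $\IQ$-Cartier. So the pair has a polynomial
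\[ q_X(x)=\Bigl(K_X+\sum x_cB_c\Bigr)^r \]
with rational coefficients. Call the pair \emph{special} if $q_X$ is a positive multiple of $R_r$. By algebraic independence, a $d$-dimensional pair with volume $\frac{d!}{2}R_d(x^0)$ is special.

\smallskip\noindent\textbf{Reduction of the dimension.}
Suppose that $(X,\sum cB_c)$ is special of dimension $r\geq3$. Let $A=K_X+\sum x_cB_c$ for a rational point $x$ close to $x^0$, so that $A$ is ample, and put $G_j=B_{c_{r-2,j}}$. The polynomial $q_X$ depends on the three corresponding variables only through the linear factor $\lambda_{r-2}$. Taking first and second derivatives, we find that $A$ and the $G_j$ satisfy the hypotheses of Lemma~\ref{lem: fibration}.

Let $X'$ be a general fibre of the resulting morphism, so that $G_1\equiv\mu X'$ with $\mu>0$. By generic smoothness on a log resolution, $(X',\sum cB_c|_{X'})$ is a normal stable pair, and the divisors $B_c|_{X'}$ are reduced without common components. Its polynomial is
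\[ q_{X'}(x)=\frac1\mu\,G_1\Bigl(K_X+\sum x_cB_c\Bigr)^{r-1}=\frac1{\mu r}\,\frac{\partial q_X}{\partial x_{c_{r-2,1}}}. \]
This is a positive multiple of $R_{r-1}$, so the pair on $X'$ is special.

\smallskip\noindent\textbf{Dimension two.}
We arrive at a stable surface pair with $q_X(x)=\rho\,Q_{k,e}(x_b)$ for some $\rho>0$. For $c\neq b$ the derivative with respect to $x_c$ vanishes. So $B_c$ has degree zero on an ample divisor, that is, $B_c=0$. For $B=B_b$ and $P=K_X+\frac1kB$ we get, as in \eqref{eq: invariants},
\[ P^2=0,\qquad PB=2\rho,\qquad B^2=\rho\,\bigl(k^2(e+4)+4k\bigr). \]
The second inequality of Theorem~\ref{thm: inequality}, applied to the set $\{1/k\}$, gives $k^2(e+4)+4k\leq2N$ with $N$ depending only on $k$. This fails for large $e$.
\end{proof}

\end{document}
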